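# Simplicity of imaginary parabolic induction for affine Lie algebras and superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(N)$ be the module over an affine Lie superalgebra, twisted or not, induced from a module $N$ over a Levi factor containing all imaginary root spaces. We show that, for every $N$ and at every level, the simplicity of $M(N)$ is decided by singular vectors of PBW degree one. At nonzero level, induction preserves the simplicity of all modules if and only if the abelianized nilradical has no isotropic weight. In particular it does so for every affine Kac–Moody algebra, with no weight or tensor hypothesis on $N$. For smooth $N$ we give an explicit criterion valid at all levels, including zero.

## 1. Introduction

### 1.1. Setting

We work over $\mathbb C$. Modules and submodules are $\mathbb Z/2$-graded.

Let $\mathfrak g$ be a finite-dimensional Lie superalgebra with

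- an even supersymmetric invariant form $(\cdot|\cdot)$, with radical $\mathfrak r$;
- a $\mathbb Z$-grading $\mathfrak g=\bigoplus\mathfrak g_n$ such that $(\mathfrak g_m|\mathfrak g_n)=0$ for $m+n\ne0$;
- an automorphism $\sigma$ of finite order $r$ preserving the form and the grading.

Put $\mathfrak l=\mathfrak g_0$ and $\mathfrak u^\pm=\bigoplus_{\pm n>0}\mathfrak g_n$. We assume that $\mathfrak g_{\bar0}$ acts semisimply on $\mathfrak g$. We also assume that $\mathfrak g_{\bar0}^\sigma$ has a Cartan subalgebra $\mathfrak h\supseteq\mathfrak r$ whose centralizer in $\mathfrak g$ lies in $\mathfrak l$. Each weight $\alpha$ of $\mathfrak h$ on $\mathfrak g$ has the form $(h_\alpha|\cdot)$ with $h_\alpha\in\mathfrak h$. It is *isotropic* if $(\alpha|\alpha):=\alpha(h_\alpha)$ is zero.

Let $\mathfrak g^{(m)}$ be the $e^{2\pi im/r}$-eigenspace of $\sigma$. For a $\sigma$-stable subspace $\mathfrak k$, put $L\mathfrak k=\bigoplus_m(\mathfrak k\cap\mathfrak g^{(m)})t^m$. The affine superalgebra is $\mathcal G=L\mathfrak g\oplus\mathbb CK\oplus\mathbb Cd$, where $K$ is central and
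$$[xt^m,yt^n]=[x,y]t^{m+n}+m\delta_{m,-n}(x|y)K,\qquad [d,xt^m]=mxt^m .$$
Set
$$\mathcal H=\mathfrak h\oplus\mathbb CK\oplus\mathbb Cd,\qquad \mathcal L=L\mathfrak l\oplus\mathbb CK\oplus\mathbb Cd,\qquad \mathcal U^\pm=L\mathfrak u^\pm .$$
For an $\mathcal L$-module $N$, let $\mathcal U^+$ act by zero and define
$$M(N)=U(\mathcal G)\otimes_{U(\mathcal L\oplus\mathcal U^+)}N=U(\mathcal U^-)\otimes N .$$
The module $N$ has *level* $k$ if $K$ acts as $k$. Every simple module has a level, since it has countable dimension. We call $N$ *smooth* if each vector is killed by all elements of $L\mathfrak l$ of sufficiently large $t$-degree.

The **standard case** is the following. We have $\sigma=1$, and $\mathfrak g$ is a simple Lie algebra or one of $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $m\neq n$, $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $G(3)$, $F(4)$. We fix a base $\Sigma$ and a subset $X\subsetneq\Sigma$. Simple roots in $X$ have degree $0$, and the others have degree $1$.

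The general setting also includes $\mathfrak{sl}(n|n)$ and $\mathfrak{psl}(n|n)$ for $n\ge2$, the twisted affine Kac–Moody algebras [Kac, Ch. 8], and the twisted affinizations of the basic Lie superalgebras.

### 1.2. Known results

The main theorem of Calixto and Futorny [CF] concerns the standard case. It says that *if $N$ is a subquotient of a Verma $\mathcal L$-module of nonzero level, then $M(N)$ is simple if and only if $N$ is simple*. It is proved when no component of $X$ is a single isotropic root, and when $X$ is a single isotropic root. Versions for $\mathfrak{sl}(n|n)$ and $\mathfrak{psl}(n|n)$ are also given. Bezerra, Calixto, Futorny and Kashuba [BCFK] treat diagonal modules for $X=\emptyset$; we return to their statement in Section 7.

For affine Lie algebras at nonzero level, the highest weight case is due to Cox, Futorny and Saifi [Cox, FS, F94]. It was extended in [BBFK, FK]. The strongest result I know is due to Guerrini, Kashuba, Morales, de Oliveira and Santos [GKMOS]. They prove that $M(N)$ is simple when $N$ is a simple *weight* module and either $\mathcal L$ is the sum of $\mathcal H$ and the Heisenberg subalgebra, or $N$ is a *tensor module*. The latter means a tensor product of a module over the subalgebra generated by $\mathcal H$ and the real root spaces of $\mathcal L$ with a module over the complementary Heisenberg algebra. Certain non-weight modules of Whittaker type are treated in [Chr, CaF].

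At level zero, Futorny treated highest weight modules over affine Lie algebras for $X=\emptyset$ [F94], and for weights in general position [F97].

### 1.3. New results

Define
$$\mathfrak v=\{y\in\mathfrak u^-:[\mathfrak u^+,y]\subseteq\mathfrak l\oplus\mathfrak u^+\},\qquad \mathcal V=L\mathfrak v,$$
$$T(N)=\{\tau\in\mathcal V\otimes N\subseteq M(N):\mathcal U^+\tau=0\}.$$
By invariance of the form, $\mathfrak v\cong(\mathfrak u^+/[\mathfrak u^+,\mathfrak u^+])^*$. In the standard case $\mathfrak g_1$ generates $\mathfrak u^+$, so $\mathfrak v=\mathfrak g_{-1}$.

**Theorem A.** *For any $\mathcal L$-module $N$, the following are equivalent:*

1. *$T(N)=0$;*
2. *$M(N)^{\mathcal U^+}=N$;*
3. *every nonzero submodule of $M(N)$ meets $N$ nontrivially.*

*Hence $M(N)$ is simple if and only if $N$ is simple and $T(N)=0$.*

Consider the following condition on $N$.

**(F)** Every finite subset of $N$ lies in a finite-dimensional subspace that is stable under some $ht^m$, where $0\neq m\in r\mathbb Z$, $h\in\mathfrak h$, and $\alpha(h)\ne0$ for all isotropic weights $\alpha$ of $\mathfrak v$.

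Smooth modules satisfy (F). So do modules on which one such element $ht^m$ acts locally finitely. If $\mathfrak v$ has no isotropic weight, then every module satisfies (F), with $h=0$.

**Theorem B.** *Let $k\ne0$.*

1. *Suppose that $N$ has level $k$ and satisfies (F). Then $M(N)^{\mathcal U^+}=N$, and $N'\mapsto M(N')$ is an isomorphism between the submodule lattices of $N$ and $M(N)$.*
2. *If $\mathfrak v$ has no isotropic weight, these conclusions hold for all modules of level $k$. On such modules the functor $M$ is fully faithful and preserves simplicity.*
3. *If $\mathfrak v$ has an isotropic weight, there is a simple weight module $N$ of level $k$ such that $M(N)$ is not simple.*

Thus **for every affine Kac–Moody algebra, $M(N)$ is simple for every simple $N$ of nonzero level**. This removes both the weight and the tensor hypotheses of [GKMOS]. It also answers the question about $\mathcal U^+$-invariants in the closing remark of [FK]. Part 2 applies as well to $\mathfrak{osp}(1|2n)$, and to $\mathfrak{osp}(2m+1|2n)$ with $\mathfrak l=\mathfrak{gl}(m|n)$. Part 1 contains the theorem of [CF], with no restriction on $X$.

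The next theorem removes the restriction on the level.

**Theorem C.** *Assume that some abelian subalgebra of $\mathfrak l_{\bar0}$ acts diagonalizably on $\mathfrak v$ with one-dimensional weight spaces. Let $N$ be simple and smooth. Then $M(N)$ fails to be simple if and only if $KN=0$ and there is a nonzero $\sigma$-stable $\mathfrak l$-submodule $V\subseteq\mathfrak v$ such that $L(\pi_0[\mathfrak u^+,V])$ annihilates $N$. Here $\pi_0$ is the projection onto $\mathfrak l$.*

The assumption holds in all the examples above, except possibly for $\mathfrak{sl}(2|2)$ and $\mathfrak{psl}(2|2)$.

**Corollary D.** *In the standard case, let $N$ be a simple smooth module of any level. Then $M(N)$ is simple if and only if, for every $\alpha\in\Sigma\setminus X$, the space $h_\alpha\otimes\mathbb C[t^{\pm1}]$ does not annihilate $N$.*

*If $N$ is the simple highest weight module of highest weight $\mu$, this means that either $\mu(K)\ne0$, or for every $\alpha\in\Sigma\setminus X$ the connected component of $\alpha$ in $X\cup\{\alpha\}$ contains a root $\beta$ with $\mu(h_\beta)\neq0$.*

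The main step is Proposition 4.3. Using Laurent polynomials with Grassmann coefficients, we turn the currents of $\mathcal L$ into generators of a Weyl–Clifford algebra. We then apply Gabber's theorem on characteristic varieties. The use of Grassmann coefficients is in the spirit of Rosset's proof of the Amitsur–Levitzki theorem [Ros]. The device of applying modes of very large degree, used in Section 3, goes back to [Cox, F94].

## 2. Preliminaries

The subalgebra $\mathfrak g_{\bar0}^\sigma$ is reductive and acts semisimply on $\mathfrak g$. So $\mathfrak h$ acts diagonalizably and is its own centralizer in $\mathfrak g_{\bar0}^\sigma$. The radical of the form restricted to $\mathfrak h$ is therefore $\mathfrak r$. All weights vanish on $\mathfrak r$, because $\mathfrak r$ is an ideal contained in $\mathfrak h$. Hence $h_\alpha$ exists and is unique modulo $\mathfrak r$. By our assumptions, the weights of $\mathfrak u^\pm$ are nonzero, and the form pairs $\mathfrak u^+$ and $\mathfrak u^-$ perfectly.

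Put $R=\mathbb C[t^{\pm r}]$ and $\partial=t\,\frac{d}{dt}$, and let $\operatorname{ct}$ denote the constant term. The $R$-module $L\mathfrak g$ carries the $R$-bilinear loop bracket $[\cdot,\cdot]_L$ and the $R$-valued form $\langle xt^m,yt^n\rangle=(x|y)t^{m+n}$. Write $(a|b)=\operatorname{ct}\langle a,b\rangle$. In $\mathcal G$ we have
$$[a,b]=[a,b]_L+(\partial a|b)K. \tag{2.1}$$

The space $L\mathfrak g$ is graded by $\Gamma=\mathfrak h^*\times\mathbb Z\times\mathbb Z$, which records the weight, the degree in $\mathfrak g$, and the $t$-degree. We call this the multidegree. The form pairs only opposite multidegrees. If $x,y$ have the same parity and multidegrees $\gamma=(\alpha,n,m)$ and $-\gamma$, then $[x,y]_L\in\mathfrak h$, and invariance gives
$$[x,y]_L\in(x|y)h_\alpha+\mathfrak r. \tag{2.2}$$

Let $\pi_-$ and $\pi_0$ be the projections of $\mathcal G=\mathcal U^-\oplus\mathcal L\oplus\mathcal U^+$ onto the first two summands. For $x\in\mathcal U^+$, $y\in\mathcal U^-$ and $w\in N$,
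$$x(y\otimes w)=\pi_-[x,y]\otimes w+1\otimes\pi_0[x,y]\,w. \tag{2.3}$$
So every $\mathcal U^+$-invariant vector in $\mathcal U^-\otimes N$ lies in $\mathcal V\otimes N$. Thus $T(N)=M(N)^{\mathcal U^+}\cap(\mathcal U^-\otimes N)$, and this is an $\mathcal L$-submodule. We let $R$ act on $\mathcal U^-\otimes N$ through the first factor.

## 3. Proof of Theorem A

**1 ⇒ 2.** Choose a basis of $\mathcal U^-$ that is homogeneous for parity and $t$-degree. Order it so that smaller $t$-degree comes first. Write $y_\mu=y_1\cdots y_p$ for the ordered PBW monomials. Suppose that
$$v=\sum_\mu y_\mu\otimes w_\mu$$
is $\mathcal U^+$-invariant and does not lie in $N$. We construct a nonzero element of $T(N)$.

Let $x\in\mathcal U^+$ be even or odd. Moving it to the right gives
$$xy_1\cdots y_p=\sum_{I}\pm\, y_{\mu\setminus I}\,x_{\mu,I},\qquad x_{\mu,I}=[\cdots[[x,y_{i_1}],y_{i_2}],\dots,y_{i_s}].$$
Here $I=\{i_1<\dots<i_s\}$ runs over the subsets of $\{1,\dots,p\}$, and $y_{\mu\setminus I}$ is the ordered product of the remaining factors. The signs depend on $x$ only through its parity. With the same signs, define
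$$F_\nu(x)=\sum_{\mu\setminus I=\nu}\pm\,\pi_-(x_{\mu,I})\otimes w_\mu,\qquad G_\nu(x)=\sum_{\mu\setminus I=\nu}\pm\,\pi_0(x_{\mu,I})\,w_\mu .$$
Then
$$0=xv=\sum_\nu y_\nu F_\nu(x)+\sum_\nu y_\nu\otimes G_\nu(x). \tag{3.1}$$

Central terms do not contribute to $F_\nu$, so $F_\nu(t^mx)=t^mF_\nu(x)$ for $m\in r\mathbb Z$. Take $m$ so large that every basis vector $y$ occurring in some $t^mF_\nu(x)$ has larger $t$-degree than every basis vector occurring in $v$. The products $y_\nu y$ are then distinct ordered monomials, and none of them occurs in the second sum of (3.1). Applying (3.1) to $t^mx$ and using the PBW theorem gives $t^mF_\nu(x)=0$.

Hence $F_\nu(x)=0$ for all $\nu$ and all $x$. By (3.1), also $G_\nu(x)=0$ for all $\nu$ and all $x$.

Let $p\ge1$ be the largest length of a monomial with $w_\mu\ne0$. Fix $\nu$ obtained from such a monomial by deleting one factor. Only terms with $|I|=1$ contribute to $F_\nu$ and $G_\nu$. The sign for $I=\{i\}$ is
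$$(-1)^{|x||y_\nu|}\,(-1)^{|y_i|(|y_{i+1}|+\dots+|y_p|)}.$$
By (2.3), it follows that
$$F_\nu(x)+1\otimes G_\nu(x)=(-1)^{|x||y_\nu|}\,x\tau,\qquad \tau=\sum_y n_y\,y\otimes w_{\nu+y}.$$
The sum is over the basis vectors $y$ whose insertion into $\nu$ gives a PBW monomial $\nu+y$. For even $y$, the number $n_y$ is the multiplicity of $y$ in $\nu+y$. For odd $y$, it is a sign independent of $x$. So $\tau\neq0$ and $\mathcal U^+\tau=0$, as required.

**2 ⇒ 3.** The grading of $\mathfrak g$ induces a grading of $M(N)$ by nonpositive integers, with $N$ in degree zero. Since $\mathcal U^+$ raises degrees, any vector is killed by all sufficiently long products of elements of $\mathcal U^+$. So every nonzero submodule contains a nonzero $\mathcal U^+$-invariant vector.

**3 ⇒ 1.** The submodule generated by $T(N)$ is $U(\mathcal U^-)T(N)$, which lies in negative degrees.

The last assertion follows because $M$ is exact and $N$ generates $M(N)$. ∎

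## 4. Non-isotropic weights

### 4.1. Linear equations over a Weyl–Clifford algebra

We use the following result.

**Gabber's theorem** [Gab, Theorem I]. *Let $\mathcal A$ be a nonnegatively filtered ring such that $\operatorname{gr}\mathcal A$ is a commutative Noetherian $\mathbb Q$-algebra. Let $Q$ be a finitely generated module with a good filtration. Then the radical of the annihilator of $\operatorname{gr}Q$ is closed under the Poisson bracket.*

Let $\mathfrak a$ be a finite-dimensional superspace with an even supersymmetric form, possibly degenerate. Let $\mathcal W_n(\mathfrak a)$ be the superalgebra generated by elements $p_l(a),q_l(a)$ for $1\le l\le n$. These are linear in $a\in\mathfrak a$, have the parity of $a$, and satisfy the supercommutation relations
$$[p_l(a),p_{l'}(b)]=[q_l(a),q_{l'}(b)]=0,\qquad [p_l(a),q_{l'}(b)]=\delta_{ll'}(a|b).$$
Write $\bar a$ for the even component of $a$.

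**Lemma 4.1.** *Let $(a_{ij})$ be a finite matrix over $\mathfrak a$ with $n$ columns. Assume that for each nonzero $c\in\mathbb C^n$, the span of the vectors $\sum_jc_j\bar a_{ij}$ contains a vector $a$ with $(a|a)\neq0$. If vectors $w_1,\dots,w_n$ in a $\mathcal W_n(\mathfrak a)$-module satisfy*
$$\sum_jp_l(a_{ij})w_j=\sum_jq_l(a_{ij})w_j=0\quad\text{for all }i,l,$$
*then they are all zero.*

*Proof.* Write $\mathcal W_n(\mathfrak a)=\mathcal A\otimes C$. The even generators generate $\mathcal A$, and the odd generators generate the finite-dimensional Clifford algebra $C$. Filter $\mathcal A$ by giving the $p$'s degree one and the $q$'s degree zero. Then $\operatorname{gr}\mathcal A=S=\operatorname{Sym}(E)$, where $E$ is the span of the even generators. The Poisson bracket on $E$ is the commutator form.

Suppose that $Q=\sum_j\mathcal ACw_j$ is nonzero. Give it the good filtration $F_sQ=\sum_j(F_s\mathcal A)Cw_j$. The support $Z\subseteq E^*$ of $\operatorname{gr}Q$ is nonempty. Let $A$ be the matrix over $S$ whose rows are $(p_l(\bar a_{ij}))_j$ and $(q_l(\bar a_{ij}))_j$.

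We first show that $A$ has rank less than $n$ on $Z$. The odd $q$'s generate an exterior algebra $\Lambda\subseteq C$, whose augmentation ideal $\Lambda_+$ is nilpotent. Put $Q'=\sum_jS\Lambda w_j\subseteq\operatorname{gr}Q$. In $\operatorname{gr}Q$ the given equations yield
$$\sum_jp_l(\bar a_{ij})w_j=0,\qquad \sum_jq_l(\bar a_{ij})w_j\in\Lambda_+Q'.$$
By Cramer's rule, each $n\times n$ minor of $A$ maps $Q'$ into $\Lambda_+Q'$. It therefore acts nilpotently on $Q'$, and hence on $\operatorname{gr}Q=CQ'$. So it vanishes on $Z$.

Take a nonzero kernel vector of $A$ over the function field of a component of $Z$. This gives a nonempty open set $Z^\circ\subseteq Z$ and a nowhere vanishing regular map $c:Z^\circ\to\mathbb C^n$ with $Ac=0$. Fix $\phi\in Z^\circ$. By hypothesis there are scalars $b_i$ such that, with $a_j=\sum_ib_i\bar a_{ij}$, the vector $a=\sum_jc_j(\phi)a_j$ satisfies $(a|a)\ne0$.

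Let $(P,\Omega)$ be the $2n$-dimensional symplectic space with Darboux basis the symbols $p_l,q_l$. For $e\in P$ and $b\in\mathfrak a_{\bar0}$, define $e(b)\in E$ by linearity. For every $e\in P$,
$$\sum_jc_j\,e(a_j)=0\quad\text{as a function on }Z^\circ. \tag{4.1}$$
In particular, the $n$ linear forms $e\mapsto\phi(e(a_j))$ are linearly dependent. Their common kernel $P_0$ has dimension at least $n+1$. Differentiating (4.1) at $\phi$ shows that $e(a)$ vanishes on the tangent space $T_\phi Z$ for all $e\in P_0$.

Since $\dim P_0>n$, there are $e,e'\in P_0$ with $\Omega(e,e')\ne0$. We can write $e(a)=d_\phi f$ and $e'(a)=d_\phi f'$ for polynomials $f,f'$ vanishing on $Z$. Then
$$\{f,f'\}(\phi)=\Omega(e,e')(a|a)\ne0,$$
contrary to Gabber's theorem. ∎

### 4.2. Laurent polynomials with zero products

**Lemma 4.2.** *Let $n,s,m_0\ge1$. There exist a commutative unital algebra $B$, elements $\omega_1,\dots,\omega_n\in B$ with $(\omega_1\cdots\omega_n)^s\ne0$, and Laurent polynomials $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n\in B[t^{\pm m_0}]$ with the following properties. They have no constant term, the product of any two of them (equal or not) is zero, and*
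$$\operatorname{ct}(\partial\xi_l\cdot\xi_{l'})=\operatorname{ct}(\partial\eta_l\cdot\eta_{l'})=0,\qquad \operatorname{ct}(\partial\xi_l\cdot\eta_{l'})=\delta_{ll'}\,\omega_l .$$

*Proof.* Partition $\{1,\dots,ns\}$ into sets $J_1,\dots,J_n$ of size $s$, and put $m_\rho=8^\rho m_0$. Let $B$ be the even part of the Grassmann algebra on generators $\theta_{\rho1},\dots,\theta_{\rho4}$, for $1\le\rho\le ns$. Define
$$\psi=\sum_\rho\left(\theta_{\rho1}t^{m_\rho}+\theta_{\rho2}t^{2m_\rho}\right),\qquad \epsilon_l=\sum_{\rho\in J_l}\theta_{\rho3}t^{4m_\rho},\qquad \epsilon'_l=\sum_{\rho\in J_l}\theta_{\rho4}t^{-7m_\rho},$$
and set $\xi_l=\psi\epsilon_l$ and $\eta_l=\psi\epsilon_l'$. All products vanish because $\psi^2=0$.

A subset of $\{1,2,4,-7\}$ has sum of absolute value at most $7$, and its sum is zero only if it is empty or the whole set. Hence a product of distinct Grassmann generators can occur in a constant term only if it consists of complete quadruples $\theta_{\rho1},\dots,\theta_{\rho4}$. This proves all the asserted vanishings of constant terms.

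Finally, $\partial\xi_l\cdot\eta_l=-(\partial\psi)\psi\,\epsilon_l\epsilon'_l$ has constant term
$$\omega_l=\sum_{\rho\in J_l}m_\rho\,\theta_{\rho1}\theta_{\rho2}\theta_{\rho3}\theta_{\rho4}.$$
So $(\omega_1\cdots\omega_n)^s$ is a nonzero multiple of the product of all the generators. ∎

### 4.3. The main step

Let $\mathcal V^\times\subseteq\mathcal V$ be the sum of the weight spaces of non-isotropic weight.

**Proposition 4.3.** *If $N$ is any $\mathcal L$-module of level $k\ne0$, then $T(N)\cap(\mathcal V^\times\otimes N)=0$.*

*Proof.* Let $\tau$ lie in the intersection. Let $Y\subseteq\mathcal V^\times$ and $Y'\subseteq\mathcal U^+$ be the sums of the components of $t$-degree in $[-D,D]$, where $D$ is so large that $\tau\in Y\otimes N$. Choose bases $y_1,\dots,y_n$ of $Y$ and $(x_i)$ of $Y'$, and write $\tau=\sum_jy_j\otimes w_j$. Let $\mathfrak a\subseteq L\mathfrak l$ be the sum of the components of $t$-degree in $[-2D,2D]$, and put
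$$a_{ij}=\pi_0[x_i,y_j]_L\in\mathfrak a.$$

*Step 1: the matrix $(a_{ij})$ satisfies the hypothesis of Lemma 4.1.* Let $0\ne y\in Y$, and let $y'$ be a nonzero parity component of $y$. Fix a translation-invariant total order on the torsion-free group $\Gamma$. Let $y''$ be the highest component of $y'$, with multidegree $-\gamma$ and weight $-\alpha$.

Choose $x\in Y'$ of multidegree $\gamma$, with the parity of $y'$, such that $(x|y'')=1$. The even component of $\pi_0[x,y]_L$ is $a=\pi_0[x,y']_L$. By (2.2), it is the sum of an element of $h_\alpha+\mathfrak r$ and terms of negative multidegree. Thus $(a|a)=(\alpha|\alpha)\ne0$.

*Step 2: Weyl–Clifford relations.* Fix $m_0\in r\mathbb Z$ with $m_0>4D$. For $0\neq m\in m_0\mathbb Z$, the bracket $[t^mx_i,y_j]$ has no central term. So $(t^mx_i)\tau=0$ reads $\sum_j(t^ma_{ij})w_j=0$.

For each $s\ge1$, take the algebra $B=B_s$ of Lemma 4.2 and let $B\otimes\mathcal L$ act on $B\otimes N$. Let $\xi,\xi'$ be any of the Laurent polynomials in that lemma. Since $\xi$ has no constant term,
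$$\sum_j(\xi a_{ij})(1\otimes w_j)=0. \tag{4.2}$$
For $a,b\in\mathfrak a$, formula (2.1) gives
$$\begin{aligned}[\xi a,\xi'b]&=\xi\xi'[a,b]_L+\operatorname{ct}\big(\partial\xi\cdot\xi'\langle a,b\rangle+\xi\xi'\langle\partial a,b\rangle\big)K\\&=\operatorname{ct}(\partial\xi\cdot\xi')\,(a|b)\,K.\end{aligned} \tag{4.3}$$
Here we used that $\xi\xi'=0$, that $\partial\xi\cdot\xi'\in B[t^{\pm m_0}]$, and that all exponents in $\langle a,b\rangle$ have absolute value less than $m_0$.

*Step 3: localization.* Let the operators $\xi_la$, $\eta_la$ and $\omega_l$ act componentwise on
$$\widetilde N=\prod_{s\ge1}(B_s\otimes N).$$
Each $\omega_l$ commutes with all of them. Put $\omega=\omega_1\cdots\omega_n$. By (4.3), the formulas
$$p_l(a)=(k\omega_l)^{-1}\xi_la,\qquad q_l(a)=\eta_la$$
make the localization $\widetilde N[\omega^{-1}]$ a $\mathcal W_n(\mathfrak a)$-module.

By (4.2) and Lemma 4.1, each vector $(1\otimes w_j)_{s\ge1}$ vanishes in this localization. It is therefore killed by $\omega^s$ for some $s\ge1$. Its $s$-th component gives $\omega^s\otimes w_j=0$ in $B_s\otimes N$. Since $\omega^s\ne0$ in $B_s$, we get $w_j=0$. ∎

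## 5. Proof of Theorem B

**Lemma 5.1.** *If $N$ has level $k\ne0$ and $W\subseteq N$ is finite-dimensional, then $T_W=T(N)\cap(\mathcal V\otimes W)$ is finite-dimensional.*

*Proof.* For $x\in\mathcal U^+$, write $(x|y\otimes w)=(x|y)w$. By (2.1) and (2.3),
$$(fx)\tau-x(f\tau)=k\,\big(x\,\big|\,(\partial f)\tau\big)\qquad(f\in R,\ \tau\in\mathcal V\otimes N).$$
Suppose that $\sum f_i\tau_i=0$ with $\tau_i\in T_W$. Summing this identity and using nondegeneracy of the pairing, we obtain $\sum(\partial f_i)\tau_i=0$.

So the kernel of the multiplication map $R\otimes T_W\to\mathcal V\otimes W$ is stable under $\partial\otimes1$. It is therefore spanned by elements $t^m\otimes\tau$, and so it is zero. Since $\mathcal V\otimes W$ is a finitely generated $R$-module, $T_W$ is finite-dimensional. ∎

**Part 1.** Suppose that $T(N)\ne0$. By (F), there is a finite-dimensional $W$ with $T_W\neq0$ that is stable under an element $H=ht^m$ as in (F). Then $H$ preserves $T_W$. By Lemma 5.1 it has an eigenvector $\tau\in T_W$.

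Let $\mathcal V^\alpha$ be the $\alpha$-weight space of $\mathcal V$. On $\mathcal V^\alpha\otimes W$, the element $H$ acts as
$$\alpha(h)t^m\otimes1+1\otimes H|_W.$$
If $\alpha(h)\ne0$, comparison of extreme $t$-degrees shows that this operator has no eigenvector. Hence $\tau\in\mathcal V^\times\otimes N$, contrary to Proposition 4.3. So $T(N)=0$, and $M(N)^{\mathcal U^+}=N$ by Theorem A.

Let $S\subseteq M(N)$ be a submodule, and put $N'=S\cap N$. Then $M(N')\subseteq S$, and the submodule $S/M(N')$ of $M(N/N')$ meets $N/N'$ trivially. Condition (F) passes to quotients, so $T(N/N')=0$. Theorem A gives $S=M(N')$. Since $M(N')\cap N=N'$ for every submodule $N'$, the two lattices are isomorphic.

**Part 2.** Condition (F) holds with $h=0$, so Part 1 applies. Full faithfulness follows from
$$\operatorname{Hom}_{\mathcal G}(M(N_1),M(N))=\operatorname{Hom}_{\mathcal L}(N_1,M(N)^{\mathcal U^+}).$$

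**Part 3.** We first check that a nonzero isotropic weight $\alpha$ does not occur in $(L\mathfrak g)_{\bar0}$. Otherwise, (2.2) gives even $x,y\in\mathfrak g$ of weights $\pm\alpha$ with $h=[x,y]\in h_\alpha+\mathfrak r$. Then $h\ne0$, and $h$ commutes with $x$ and $y$. Taking traces on the eigenspaces of $\operatorname{ad}h$ gives $\operatorname{ad}h=0$. This is impossible for a nonzero element of the semisimple algebra $[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]$.

Now let $0\ne y\in\mathcal V$ have multidegree $-(\alpha,n,m)$ with $\alpha$ isotropic. The preceding paragraph, applied to $-\alpha$ and $-2\alpha$, shows that $y$ is odd and $[y,y]=0$. So $\Delta=\operatorname{ad}y$ is an odd derivation of square zero, as in the Duflo–Serganova construction [DS]. Put
$$\mathfrak s=\Delta(L\mathfrak g_n)=\pi_0[\mathcal U^+,y].$$
The identity $[\Delta a,\Delta b]=\Delta[a,\Delta b]$ shows that $\mathfrak s$ is a subalgebra of $\mathcal L$. It is normalized by $\mathcal H$, and (2.1) and (2.2) give
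$$\mathfrak s\cap\mathcal H\subseteq\mathbb C(h_\alpha+mK)+\mathfrak r.$$

Since $h_\alpha\notin\mathfrak r$, there is $\lambda\in\mathcal H^*$ vanishing on this space with $\lambda(K)=k$. It extends to a character of $\mathcal H+\mathfrak s$ that is zero on $\mathfrak s$. The induced $\mathcal L$-module is a nonzero cyclic weight module of level $k$. It therefore has a simple quotient $N$, in which the image $w$ of the generator is nonzero. As $\mathfrak sw=0$, we have $0\ne y\otimes w\in T(N)$. By Theorem A, $M(N)$ is not simple. ∎

## 6. Smooth modules

### Proof of Theorem C

If $KN=0$ and $V$ is as stated, then $LV\otimes N\subseteq T(N)$, so $M(N)$ is not simple.

Conversely, suppose that $M(N)$ is not simple. Then $KN=0$ by Theorem B, and $T(N)\ne0$ by Theorem A. Regard $\mathcal V\otimes N$ as a subspace of $\mathfrak v\otimes N[t^{\pm1}]$, and put $\widehat T=\mathbb C[t^{\pm1}]\,T(N)$.

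*Step 1: separating the two tensor factors.* An element $b\in L\mathfrak l$ acts as $b'+b''$, where $b'=\operatorname{ad}b\otimes1$ and $b''=1\otimes b$, with the usual sign. Both operators are $\mathbb C[t^{\pm1}]$-linear. For $\tau\in T(N)$ and large $m\in r\mathbb Z$, smoothness gives $(t^mb)\tau=t^mb'\tau$. So $\widehat T$ is stable under $b'$, and hence under $b''$. Dividing by powers of $t$, we see that it is stable under $\operatorname{ad}\mathfrak l\otimes1$.

By the multiplicity-one assumption, $\widehat T$ contains a nonzero pure tensor whose first factor $v$ is a weight vector. Put $V_0=U(\mathfrak l)v$ and
$$S=\{w(t)\in N[t^{\pm1}]:V_0\otimes w(t)\subseteq\widehat T\}.$$
This space is nonzero. It is stable under $t^{\pm1}$ and under the action of $L\mathfrak l$ on coefficients.

*Step 2: generating series.* For $a\in\mathfrak l\cap\mathfrak g^{(i)}$, put
$$a(u)=\sum_{m\equiv i\ (r)}(at^m)u^{-m},$$
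and extend linearly to $a\in\mathfrak l$. For $x\in\mathfrak u^+$, define $\Psi_x:\mathfrak v\otimes N[t^{\pm1}]\to N((u))$ by
$$\Psi_x(y\otimes w(t))=(\pi_0[x,y])(u)\,w(u).$$
If $x\in\mathfrak g^{(i)}$ and $\tau\in\mathcal V\otimes N$, then $\Psi_x(\tau)=\sum_{m\equiv i}((xt^m)\tau)u^{-m}$, because $KN=0$. Also $\Psi_x(t\tau)=u\Psi_x(\tau)$. So every $\Psi_x$ kills $\widehat T$. With $\mathfrak j_0=\pi_0[\mathfrak u^+,V_0]$, this gives
$$a(u)w(u)=0\qquad(a\in\mathfrak j_0,\ w\in S). \tag{6.1}$$

*Step 3: a Vandermonde argument.* Take $0\ne\sum_{j=0}^sw_jt^j\in S$ and $a_0,\dots,a_s\in\mathfrak j_0$. Put $\Xi=a_0(u_0)\cdots a_s(u_s)$. Since $S$ is $L\mathfrak l$-stable, applying (6.1) to the factor $a_i(u_i)$ gives
$$\sum_{j=0}^su_i^{\,j}\,\Xi w_j=0\qquad(0\le i\le s).$$
By smoothness, these equations hold in $N((u_0))\cdots((u_s))$, which is a vector space over the field $\mathbb C((u_0))\cdots((u_s))$. The matrix $(u_i^{\,j})$ is invertible over this field. Hence $\Xi w_j=0$ for all $j$.

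Put $V=\sum_i\sigma^iV_0$ and $\mathfrak j=\pi_0[\mathfrak u^+,V]=\sum_i\sigma^i\mathfrak j_0$. The coefficients of the series $a(u)$ with $a\in\mathfrak j_0$ span $L\mathfrak j$. We have shown that $(L\mathfrak j)^{s+1}w_j=0$, so some nonzero vector of $N$ is killed by $L\mathfrak j$. Such vectors form a submodule, since $\mathfrak j$ is an ideal of $\mathfrak l$ and $KN=0$. As $N$ is simple, $(L\mathfrak j)N=0$. ∎

### Proof of Corollary D

Choose Chevalley generators with $[e_\alpha,f_\beta]=\delta_{\alpha\beta}h_\alpha$. Let $\mathfrak n_X$ be generated by the $e_\beta$ with $\beta\in X$. Then $\mathfrak g_1=\sum_{\alpha\notin X}U(\mathfrak n_X)e_\alpha$, for the adjoint action.

A nonzero $\mathfrak l$-submodule $V\subseteq\mathfrak g_{-1}$ contains a root vector killed by $\mathfrak n_X$. This vector is orthogonal to $[\mathfrak n_X,\mathfrak g_1]$. It therefore pairs nontrivially with some $e_\alpha$, $\alpha\notin X$, and is a multiple of $f_\alpha$. So $h_\alpha\in[\mathfrak g_1,V]$. By Theorem C, if $M(N)$ is not simple, then some $h_\alpha\otimes\mathbb C[t^{\pm1}]$ with $\alpha\notin X$ annihilates $N$.

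Conversely, suppose that this space annihilates $N$. Then so does the ideal $\mathcal J_\alpha$ of $\mathcal L$ that it generates. This ideal contains $K$, since $[h_\alpha t,ht^{-1}]=\alpha(h)K$ for $h\in\mathfrak h$. It also contains $L[\mathfrak g_1,f_\alpha]$, since $[\mathfrak g_1,f_\alpha]=U(\mathfrak n_X)h_\alpha$. Hence $f_\alpha\otimes N\subseteq T(N)$, and $M(N)$ is not simple.

Finally, let $C_\alpha$ be the component of $\alpha$ in $X\cup\{\alpha\}$. The ideal of $\mathfrak l$ generated by $h_\alpha$ is the sum of $\mathbb Ch_\alpha$ and the subalgebra generated by the $e_\beta,f_\beta$ with $\beta\in C_\alpha\setminus\{\alpha\}$. So $\mathcal J_\alpha\cap\mathcal H$ is spanned by $K$ and the $h_\beta$ with $\beta\in C_\alpha$. The simple module of highest weight $\mu$ factors through $\mathcal L/\mathcal J_\alpha$ exactly when $\mu$ vanishes on this space. ∎

## 7. Diagonal Heisenberg modules

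Take the standard case with $X=\emptyset$. Let $N$ be simple of level $k\ne0$. The central subalgebra $\mathfrak h$ of $\mathcal L$ acts by some $\lambda\in\mathfrak h^*$.

Assume that $N$ has a vector space grading by $\bigoplus_{m\ge1}\mathbb Z\varepsilon_m$ in which $\mathfrak ht^{\pm m}$ has degree $\pm\varepsilon_m$. The simple diagonal modules of [BCFK] have such a grading, coming from the joint eigenspaces in their definition.

**Proposition 7.1.** *Under these assumptions, $M(N)$ fails to be simple if and only if there is an isotropic $\alpha\in\Sigma$ such that $\lambda(h_\alpha)\in k\mathbb Z$ and some nonzero $w\in N$ is killed by all $h_\alpha t^m$ with $m\ne0$.*

*Proof.* The space $T(N)$ is the direct sum, over $\alpha\in\Sigma$, of the spaces of finite sums $\sum_nf_\alpha t^n\otimes w_n$ satisfying
$$\sum_n(h_\alpha t^{m+n})w_n+mk\,w_{-m}=0\qquad(m\in\mathbb Z). \tag{7.1}$$
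If $\alpha$ and $w$ are as stated and $\lambda(h_\alpha)=nk$, then $f_\alpha t^n\otimes w$ is a solution.

Conversely, take a nonzero solution. By Proposition 4.3, $\alpha$ is isotropic, so the operators $h_\alpha t^j$ commute. For large $|m|$, the grading forces the summands of (7.1) to vanish separately. Hence there is $D$ such that $h_\alpha t^j$ kills all the $w_n$ for $|j|>D$.

Let $Q$ be the module generated by the $w_n$ over the polynomial ring $\mathbb C[h_\alpha t^j:|j|\le D]$. Let $h_\alpha t^j\mapsto\phi_j$ be any point of its support. Apply to (7.1) a nonzero linear functional on the fibre of $Q$ at this point. We obtain a nonzero Laurent polynomial $p$ with
$$\Big(\sum_{|j|\le D}\phi_jt^{-j}\Big)p=k\,\partial p .$$
Comparing highest and lowest terms gives $\phi_j=0$ for $j\ne0$, and $\phi_0=\lambda(h_\alpha)\in k\mathbb Z$. So the operators $h_\alpha t^j$ with $0<|j|\le D$ are nilpotent on $Q$. A nonzero vector in their common kernel is the required $w$. ∎

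**Example.** Let $\mathfrak g=\mathfrak{sl}(2|1)$, with $\alpha_1$ an isotropic simple root. The elements $h_{\alpha_1}t^m$ with $m\ne0$ form one half of a polarization of the Heisenberg algebra. Let $N$ be the simple Fock module of level $k\ne0$ generated by a vector $w$ that they annihilate, with $\mathfrak hw=dw=0$. Then $f_{\alpha_1}\otimes w\in T(N)$, so $M(N)$ is not simple.

In the notation of [BCFK], $N$ is the diagonal $\varphi$-Verma module with $\varphi(1,\cdot)=1$ and $\varphi(2,\cdot)=-1$. Theorem 1.1 in the arXiv version of that paper asserts that $M(N)$ is simple for all simple diagonal $N$ of nonzero level. It therefore needs an additional hypothesis, and Proposition 7.1 gives the exact one in the standard case.
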